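# The exact stable range for holomorphic maps from a curve to projective space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C$ be a compact Riemann surface of genus $g\ge1$. We determine the connectivity of the inclusion of degree $d$ holomorphic maps $C\to\mathbb P^r$ into continuous maps. For $r\ge2$ and $d\ge 2g$ it is exactly $(2r-1)(d-2g+1)+2g-3$. For $r=1$ and $d\ge 6g-4$ it is exactly $d-2\tau$, where $\tau$ is the largest dimension of the space of sections of a theta characteristic. We also determine the exact rational stable range. In particular, Segal's homology theorem in positive genus holds for homotopy groups.

## 1. Introduction

Fix a compact Riemann surface $C$ of genus $g\ge1$, with canonical bundle $K$. Consider the inclusion
$$\iota:\operatorname{Hol}_d(C,\mathbb P^r)\hookrightarrow \operatorname{Map}_d(C,\mathbb P^r).$$
A map is *$k$-connected* if it is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$.

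### Previous results

- Segal [Se] proved that $\iota$ is a homology equivalence up to dimension $(2r-1)(d-2g)$.
- Kallel and Milgram [KM] constructed a spectral sequence whose curve-dependent terms do not contribute below degree $(2r-1)(d-2g+1)$. They made detailed rational computations for elliptic and hyperelliptic curves.
- Banerjee [Ba, Theorems 1–3] constructed a rational spectral sequence for spaces of indecomposables and applied it to $\operatorname{Hol}_d(C,\mathbb P^r)$. Her Theorem 3 describes the columns $p\le d-2g$.
- Aumonier [Au] extended Segal's theorem to sources of higher dimension. For curves he obtains homology isomorphisms below degree $(2r-1)(d-2g)+2r-4$.
- Kallel [Ka] studied the fundamental groups and recorded as open whether $\iota$ is $(2r-1)(d-2g)$-connected when $g>0$. The case of equal source and target dimension is raised again in [Au, §1.2].

To my knowledge, neither the homotopy question nor the exact range was settled for arbitrary $C$.

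### New results

Put
$$m=(2r-1)(d-2g+1)+2g-2,\qquad \mu=2r(d-2g+1)+2g-2 .$$

**Theorem A.** *Let $r\ge2$ and $d\ge2g$. Then $\iota$ is $(m-1)$-connected, and $H_m(\operatorname{Map}_d,\operatorname{Hol}_d;\mathbb Z)\ne0$. If $r\ge3$, this group and $\pi_m(\operatorname{Map}_d,\operatorname{Hol}_d)$ are both $\mathbb Z/2$.*

A theta characteristic is a line bundle $\vartheta$ with $\vartheta^2\cong K$. Let $\tau$ be the maximum of $h^0(\vartheta)$, and let $\nu$ be the number of $\vartheta$ attaining it. The existence of odd theta characteristics and Clifford's theorem give $1\le\tau\le(g+1)/2$.

**Theorem B.** *Let $r=1$.*

1. *If $d\ge g+1$, then $\iota$ is $(d-g-1)$-connected.*
2. *If $d\ge6(g-\tau)+2$, then $\iota$ is $(d-2\tau)$-connected, and*
$$H_{d-2\tau+1}(\operatorname{Map}_d,\operatorname{Hol}_d;\mathbb Z)\cong(\mathbb Z/2)^\nu .$$

**Theorem C.** *Let $r\ge1$ and $d\ge2g$. The least $i$ with $H_i(\operatorname{Map}_d,\operatorname{Hol}_d;\mathbb Q)\neq0$ is $\mu$. That group has dimension at least $\binom{d-1}{2g-2}$.*

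Since $m-1=(2r-1)(d-2g)+2(r+g-2)$, Theorems A and B(1) answer Kallel's question affirmatively.

Theorem B(2) shows that for $r=1$ the stable range depends on the complex structure, however large $d$ is. For a general curve the connectivity is $d-2$, against Segal's $d-2g$. The first relative group then has one $\mathbb Z/2$ for each of the $2^{g-1}(2^g-1)$ odd theta characteristics. A hyperelliptic curve of odd genus has $2\tau=g+1$, so B(1) is optimal as a bound for all curves. I do not determine the exact connectivity for $r=1$ when $d<6(g-\tau)+2$.

**Relation to Theorem 3 of [Ba].** Haefliger's model [Ha] for $\operatorname{Map}_d(C,\mathbb P^r)$ is the free graded-commutative algebra on $x_i,h,u,\alpha_i,v$ $(1\le i\le2g)$, of degrees $1,2,2r-1,2r,2r+1$, with
$$\partial u=d\,h^r-r\theta h^{r-1},\qquad \partial\alpha_i=x_ih^r,\qquad \partial v=h^{r+1},\qquad \theta=\sum_{i=1}^g x_ix_{g+i}.$$
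By Theorem C, this model computes the ring $H^*(\operatorname{Hol}_d;\mathbb Q)$ in degrees $\le\mu-2$. The comparison map fails to be an isomorphism in degree $\mu-1$ or $\mu$.

The term $r\theta h^{r-1}$ is missing from the first differential in [Ba], and it affects the answer. For $r=1$ and $g\ge2$, the stable second Betti number is $\binom{2g}2$, whereas the formula there gives $\binom{2g}2+2g$. We do not use that formula.

### Method

We place the holomorphic maps inside a space of principal parts, as in [Gr, BHMM, Hu]. They are cut out there by the Mittag-Leffler equations. A half-space construction, which is a form of the Fourier–Sato transform [KS, §3.7], lets us study these equations one holomorphic differential at a time. We combine it with an integral version of Banerjee's resolution [Ba, Lemma 2.11], which is closely related to Vassiliev's [Va]. For $r=1$, the main point is that a differential with a zero of odd order contributes nothing near the critical degree. The final passage to homotopy groups adapts the resultant and nilpotence argument of [Se, §6].

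## 2. Preliminaries

Choose $x_0\in C$, and put $\Sigma=C\setminus\{x_0\}$ and $\Gamma=H_1(C;\mathbb Z)$. Let $M_d\subset\mathcal M_d$ be the spaces of holomorphic and continuous maps of degree $d$ sending $x_0$ to $[1:0:\dots:0]$.

Evaluation at $x_0$ makes $(\operatorname{Map}_d,\operatorname{Hol}_d)$ a bundle pair over the simply connected space $\mathbb P^r$, with fibre $(\mathcal M_d,M_d)$. The two pairs therefore have the same relative homotopy groups and the same first nonzero relative homology group, over $\mathbb Z$ or $\mathbb Q$. We work with based maps from now on.

The space of based degree $d$ maps $C\to\mathbb P^\infty$ is a $K(\Gamma,1)$. Both $\mathcal M_d$ and $\operatorname{Sym}^d\Sigma$ map to it, the latter by $D\mapsto\mathcal O(D)$, which is the Abel–Jacobi map up to homotopy. So a $\Gamma$-module defines local systems on both spaces. Restriction to the 1-skeleton of $C$ shows that $\pi_1\mathcal M_d\to\Gamma$ is onto, with kernel a quotient of $\pi_3\mathbb P^r$. This kernel is trivial for $r\ge2$ and cyclic for $r=1$.

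Write $U_s(S)$ for the unordered configuration space of $s$ points in a surface $S$, and $U_s=U_s(\Sigma)$. Let $\mathrm{sgn}$ be its integral sign local system.

We use two elementary facts.

**(F1)** Let $Y\to B$ be semialgebraic and let $L$ be a local system on $Y$. Partition $B$ into finitely many semialgebraic sets $B_\alpha$. Suppose that the fibres over $B_\alpha$ have $H_c^k=0$ for $k>k_\alpha$. Then $H_c^k(Y;L)=0$ for $k>\max(k_\alpha+\dim_{\mathbb R}B_\alpha)$. Pieces whose fibres have $H_c^*=0$ may be discarded. This applies in particular when the fibres are closed half-spaces.

**(F2)** If $H_i(X,A;\mathbb ZG)=0$ for $i<n$, the same holds for every $G$-module $L$, and $H_n(X,A;L)=H_n(X,A;\mathbb ZG)\otimes_{\mathbb ZG}L$.

Besides Segal's homology theorem, which also holds for based maps, we quote the following results.

**(Q1)** [Se, §6] Consider the space of reduced fractions $A/B\in\mathbb C(\zeta)$ with $B$ monic of degree $n\ge1$ and $\deg A<n$. The resultant $\prod_{B(z)=0}A(z)$ identifies its fundamental group with $\pi_1\mathbb C^*$.

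**(Q2)** [On] The map $\operatorname{Sym}^a\Sigma\to K(\Gamma,1)=(S^1)^{2g}$ is equivalent to the inclusion of the $a$-skeleton, compatibly with adding a point.

**(Q3)** [Kr, Theorem D] Let $S$ be a connected open surface of finite type, and let $L$ be a local system on $U_{s+1}(S)$ with abelian monodromy. Adding a point at an end induces a map $H_i(U_s(S);L)\to H_i(U_{s+1}(S);L)$. It is surjective for $i\le s/3$ and bijective for $i\le(s-2)/3$.

**(Q4)** [HL] Suppose an $l$-dimensional linear subspace is transverse, away from $0$, to all intersections of a central complex hyperplane arrangement. Then the inclusion of complements is $(l-1)$-connected.

**(Q5)** [No, Lemma 1.5] Let $X\to B$ be a morphism of smooth connected varieties with connected general fibre $F$. Suppose that outside codimension two every fibre contains a smooth point of the morphism. Then $\pi_1F\to\pi_1X\to\pi_1B\to1$ is exact.

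**(Q6)** [HMR, §II.2] The space $\mathcal M_d$ is nilpotent. Hence the deck group of any regular cover acts nilpotently on each homology group of that cover.

**Lemma 2.1.** *Let $S$ be as in (Q3), and let $L$ be a local system on $U_s(S)$ with abelian monodromy. Let $\sigma$ be the monodromy of a half-twist, and $\gamma$ that of one point circling a puncture. If $i\le(s-2)/3$, then $\sigma-1$ and $\gamma-1$ annihilate $H_i(U_s(S);L)$.*

*Proof.* By (Q3), every class comes from $U_{s-2}(S)$ by adding two points near the puncture. Exchanging those points, or moving one of them around the puncture, gives a self-homotopy of this map. So $\sigma$ and $\gamma$ fix its image. ∎

Finally, $H_c^*(U_s;\mathrm{sgn}\otimes\mathbb Q)$ is the sign-isotypic part of $H_c^*(\Sigma;\mathbb Q)^{\otimes s}$. For $s\ge1$ it consists of
$$\operatorname{Sym}^s\mathbb Q^{2g}\text{ in degree }s,\qquad \operatorname{Sym}^{s-1}\mathbb Q^{2g}\text{ in degree }s+1. \tag{2.1}$$

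## 3. Principal parts

For $D\in\operatorname{Sym}^d\Sigma$, put $W_D=H^0(\mathcal O(D)/\mathcal O)^r$. These spaces form a vector bundle $X_d\to\operatorname{Sym}^d\Sigma$ of rank $rd$. In a coordinate disc, an element of $W_D$ is written $A/B$, where $B$ is the monic equation of $D$ and $A$ is an $r$-tuple of polynomials of smaller degree. Define
$$b(D,p)=\{x\in\operatorname{supp}D:p\in W_{D-x}\},\qquad P_d=\{(D,p)\in X_d:b(D,p)=\emptyset\}.$$
Thus $P_d$ is the complex manifold, of dimension $(r+1)d$, of principal parts with exact polar degree $d$.

Let $V=H^0(K)^r$. The pairing $\langle\omega,p\rangle=\sum_{x,i}\operatorname{Res}_x(p_i\omega_i)$ defines a map $\Phi:P_d\to V^*$. By the Mittag-Leffler theorem,
$$M_d=\Phi^{-1}(0).$$
An element $\omega\in V$ annihilates $W_D$ exactly when $\omega\in H^0(K-D)^r$. So $\Phi$ is a submersion if $d\ge2g-1$.

If $r=1$, it is a submersion already for $d\ge g$. Indeed, since $A$ and $B$ are coprime, the variations $(B\,\delta A-A\,\delta B)/B^2$ fill out $W_{2D}$, and $H^0(K-2D)=0$.

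We also need the estimate
$$\dim_{\mathbb C}\{F\in\operatorname{Sym}^f\Sigma:h^0(K-F)=j\}\le g-j\qquad(j\ge1). \tag{3.1}$$
To see it, consider pairs $F\le\Omega$ with $\Omega\in|K|$. They form a variety quasi-finite over $|K|=\mathbb P^{g-1}$, whose fibre over such an $F$ is $\mathbb P^{j-1}$.

### The integral resolution

Define
$$a_s:U_s\times X_{d-s}\to X_d,\qquad (E,F,p)\mapsto(E+F,p),\qquad\mathcal K^s=a_{s!}\,\mathrm{sgn}.$$
Equivalently, push $\mathbb Z$ forward along the finite map $\Sigma^s\times X_{d-s}\to X_d$ and take skew-symmetric sections. These vanish on the diagonals because $\mathbb Z$ is torsion-free.

The alternating sum of face maps makes $\mathcal K^\bullet$ a complex. Its stalk at $(D,p)$ is $\bigwedge^\bullet\mathbb Z^{b(D,p)}$, with differential given by multiplication by the sum of the basis vectors. This is split exact unless $b(D,p)$ is empty. Hence $\mathcal K^\bullet$ resolves the extension by zero of $\mathbb Z_{P_d}$, and it remains a resolution after tensoring with a local system.

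For a locally closed $Y\subset X_d\times V$ and a $\Gamma$-module $L$, we obtain a spectral sequence
$$E_1^{s,q}=H_c^q\big((a_s\times1)^{-1}Y;\mathrm{sgn}\otimes L\big)\Longrightarrow H_c^{s+q}\big(Y\cap(P_d\times V);L\big). \tag{3.2}$$
Its differentials increase $s$.

### The half-space lemma

**Lemma 3.1.** *Let $P$ be a complex manifold of real dimension $N$, let $\Phi:P\to V^*$ be a holomorphic submersion, and let $M=\Phi^{-1}(0)$. Put*
$$Y=\{(p,\omega)\in P\times(V\setminus0):\operatorname{Re}\langle\omega,\Phi(p)\rangle\ge0\}.$$
*Then $H_i(P,M;L)\cong H_c^{N+1-i}(Y;L)$ for every local system $L$ on $P$.*

*Proof.* Let $Y^+=Y\cup(P\times0)$, let $q$ be the projection to $P$, and let $v=\dim_{\mathbb R}V$. The fibres of $Y^+\to P$ are closed half-spaces off $M$, and equal $V$ over $M$. So there is a distinguished triangle
$$Rq_!\mathbb Z_Y\to\mathbb Z_M[-v]\xrightarrow{\ \beta\ }\mathbb Z_P\to. \tag{3.3}$$
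By the Thom isomorphism, $\beta$ is a locally constant integer multiple of the Gysin morphism.

The multiple can be computed in the local model $P=\mathbb R^{N-v}\times V^*$. There the fibres of $Y\to V\setminus0$ are half-spaces, so $H_c^*(Y)=0$. The multiple is therefore $\pm1$.

Now tensor (3.3) with $L$ and take compactly supported cohomology. Up to these signs, Poincaré duality identifies $\beta$ with the map of chain complexes induced by $M\subset P$. ∎

From now on $Y$ denotes this space for $P=P_d$. Whenever $\Phi$ is a submersion,
$$H_i(P_d,M_d;L)\cong H_c^{2(r+1)d+1-i}(Y;L). \tag{3.4}$$

## 4. The case $r\ge2$, and rational coefficients

**Proposition 4.1.** *Let $d\ge2g$.*

1. *If $r\ge2$, then $H_i(P_d,M_d;L)=0$ for $i<m$ and every $\Gamma$-module $L$. For $L=\mathbb Z$ or $\mathbb Z\Gamma$, the group in degree $m$ is nonzero, and it is $\mathbb Z/2$ if $r\ge3$.*
2. *If $r\ge1$, then $H_i(P_d,M_d;\mathbb Q)=0$ for $i<\mu$. The group in degree $\mu$ has dimension at least $\binom d{2g-1}$.*

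*Proof.* Put $f=d-s$ and
$$I_f=\{(F,\omega):F\in\operatorname{Sym}^f\Sigma,\ 0\ne\omega\in H^0(K-F)^r\}.$$
Use (3.2) to compute $H_c^*(Y;L)$. For fixed $(E,F,\omega)$, the variable $p\in W_F$ ranges over a half-space unless $(F,\omega)\in I_f$, when it ranges over all of $W_F$. Thus
$$E_1^{s,q}=H_c^{q-2rf}(U_s\times I_f;\mathrm{sgn}\otimes L),\qquad 0\le f\le2g-2.$$
Clifford's theorem gives $j=h^0(K-F)\le g-f/2$. Together with (3.1), this yields
$$\dim_{\mathbb C}I_f\le g+(r-1)(g-f/2). \tag{4.1}$$
For $f=2g-2$, the space $I_f$ is a $(\mathbb C^r\setminus0)$-bundle over the affine space of canonical divisors avoiding $x_0$. It is a connected manifold, and equality holds in (4.1).

(1) By (4.1), the total degree of a nonzero term is at most
$$3s+2rf+2\dim_{\mathbb C} I_f\le3d+2rg+(r-2)f.$$
The maximum is attained at $f=2g-2$, and only there if $r\ge3$. It equals $2(r+1)d+1-m$.

The term of this degree with $f=2g-2$ is $H_0(U_s\times I_f;\mathrm{sgn}\otimes L)$, where $s=d-2g+2\ge2$. For $L=\mathbb Z$ or $\mathbb Z\Gamma$ it equals $\mathbb Z/2$. Indeed, loops of one point realise all of $\Gamma$ with sign $+1$, and a half-twist acts by $-1$.

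This term lies in the first nonzero column, so it receives no differential. It has maximal total degree, so it supports none. Now apply (3.4).

(2) By (2.1), the total degree of a nonzero rational term is at most
$$2s+1+2rf+2\dim_{\mathbb C} I_f\le2d+1+2rg+(r-1)f.$$
At $f=2g-2$ this equals $2(r+1)d+1-\mu$. The corresponding term is $\operatorname{Sym}^{d-2g+1}\mathbb Q^{2g}$, which survives for the same two reasons. ∎

## 5. A uniform bound for $r=1$

**Proposition 5.1.** *Let $r=1$ and $d\ge g+1$. Then $H_i(P_d,M_d;L)=0$ for $i\le d-g-1$ and every local system $L$ on $P_d$.*

*Proof.* By (3.4), we must show that $H_c^k(Y;L)=0$ for $k>3d+g+1$. Apply (F1) to $Y\to\operatorname{Sym}^d\Sigma$. Write $Y_D,P_D,M_D$ for the fibres over $D$.

*Special divisors.* Suppose $j=h^0(K-D)\ge1$. Then $\dim_{\mathbb C}M_D\le d-g+j$. The triangle (3.3) exists without the submersion hypothesis, and it shows that $H_c^k(Y_D;L)=0$ for $k>2d+2j$. By (3.1), these divisors contribute only in degrees $\le2d+2g$, which is within the bound.

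*Nonspecial divisors.* Now $\Phi:W_D\to V^*$ is onto. Taking leading coefficients gives a surjection $W_D\to\mathbb C^{\operatorname{supp}D}$. Let $R$ be the image of $\ker\Phi$, and put $T=(\mathbb C^*)^{\operatorname{supp}D}$. Then
$$(P_D,M_D)\simeq(T,R\cap T).$$
If the coordinates are independent on $R$, this pair is acyclic and $D$ contributes nothing.

Otherwise, let $\kappa$ be the least size of a set $E$ of coordinates that is dependent on $R$. Since $\dim R\le d-g$, we have $\kappa\le d-g+1$. A dependence is a nonzero functional on $W_D$ vanishing on both $\ker\Phi$ and $W_{D-E}$. It is therefore given by some $0\ne\omega\in H^0(K-D+E)$. By (3.1),
$$\text{the divisors with a given }\kappa\text{ form a set of complex dimension}\le\kappa+g-1. \tag{5.1}$$

We claim that
$$M_D\to P_D\text{ is }(\kappa-2)\text{-connected}. \tag{5.2}$$
This is vacuous for $\kappa=1$. For $\kappa\ge2$, take a general subspace $R'\subset R$ of dimension $\kappa-1$. Any $\kappa-1$ coordinates are independent on $R'$. By (Q4), both $R'\cap T\to R\cap T$ and $R'\cap T\to T$ are $(\kappa-2)$-connected. This proves (5.2).

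Lemma 3.1 for $P_D$ now gives $H_c^k(Y_D;L)=0$ for $k>2d+2-\kappa$. With (5.1), these divisors contribute only in degrees at most
$$2d+2-\kappa+2(\kappa+g-1)=2d+2g+\kappa\le3d+g+1.\qquad∎$$

## 6. Theta characteristics

Throughout this section $r=1$ and $d\ge2$. Put $\pi=\pi_1P_d$.

**Lemma 6.1.** *The kernel of $\pi\to\Gamma$ is generated by a central element $t$. Suppose a loop changes only the principal part $A/B$ inside a coordinate disc. Then its class is $t^n$, where $n$ is the winding number of the resultant of $A/B$.*

*Proof.* By rescaling, (Q1) also holds for fractions with poles confined to a disc.

Take $p$ with simple poles, and let $t_x$ be the loop that rotates the residue at $x$ once. By (Q2) and (Q5), applied to $P_d\to\operatorname{Sym}^d\Sigma$, the $t_x$ generate the kernel. Any two poles lie in a coordinate disc containing no others. By (Q1), all the $t_x$ therefore equal one element $t$.

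The part of $P_d$ over $U_d$ is a Zariski open $(\mathbb C^*)^d$-bundle. Its fundamental group surjects onto $\pi$ and permutes the $t_x$ by conjugation. So $t$ is central. The last assertion follows from (Q1). ∎

Let $\mathcal A=\mathbb Z\pi[(t-1)^{-1}]$, regarded as a local system on $P_d$. It is needed for the statement about homotopy groups. For $\omega\ne0$, let
$$Y_\omega=\{p\in P_d:\operatorname{Re}\langle\omega,p\rangle\ge0\}.$$

**Proposition 6.2.** *Let $L$ be a $\Gamma$-module or $\mathcal A$.*

1. *$H_c^k(Y_\omega;L)=0$ for $k>3d$.*
2. *If $\omega$ has a zero of odd order, then $H_c^k(Y_\omega;L)=0$ for $k>(8d+1)/3$.*
3. *If all zeros of $\omega$ have even order, then the edge map of (3.2),*
$$\mathbb Z/2=H_c^{2d}(U_d;\mathrm{sgn})\to H_c^{3d}(Y_\omega;\mathbb Z),$$
*is an isomorphism.*

Let $Z$ be the set of zeros of $\omega$ in $\Sigma$, and let $o_y$ be the order at $y\in Z$. The number of zeros of odd order on $C$ is even. So in case (2) at least one of them lies in $Z$.

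### Proof for $\Gamma$-modules

As in §4, the spectral sequence (3.2) for $Y_\omega$ has
$$E_1^{s,\,2d-i}=\bigoplus_{F}H_i(U_s;\mathrm{sgn}\otimes L_F). \tag{6.1}$$
Here $F$ runs over effective divisors on $\Sigma$ of degree $f=d-s$ with $F\le\operatorname{div}\omega$. The local system $L_F$ is pulled back by $E\mapsto E+F$. Since $s+2d-i\le3d$, this proves (1).

Let $\Sigma_1$ be the complement in $C$ of a closed disc containing $Z\cup\{x_0\}$ in its interior. Then $U_s(\Sigma_1)\to U_s$ is a homotopy equivalence. For $y\in Z$, the map $U_s(\Sigma_1)\to U_{s+1}$ given by $E\mapsto E+y$ is the stabilisation map of (Q3).

**Claim.** *The component of $d_1$ from $F$ to $F'$ is zero unless $F=F'+y$ for some $y\in Z$. In that case it is $\pm(o_y-j)$ times stabilisation, where $j$ is the multiplicity of $y$ in $F'$.*

*Proof of the claim.* Restrict $\mathcal K^s$ to $\{\operatorname{Re}\langle\omega,p\rangle\ge0\}$ and push it forward with compact supports to $\operatorname{Sym}^d\Sigma$. The result is $\bigoplus_F\mathcal S_F[-2f]$, where $\mathcal S_F$ is the sheaf $\mathrm{sgn}$ on $F+U_s$, extended by zero. The differential has components $\mathcal S_F\to\mathcal S_{F'}[2]$. Tensoring these with $L$ and taking $H_c^*$ gives $d_1$.

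We may precompose with extension by zero from the open subset $F+U_s(\Sigma_1)$, since this is an isomorphism on $H_c^*$. If $F'\not\le F$, that subset misses the closed support of $\mathcal S_{F'}$, so the component is zero.

If $F=F'+y$, that subset is a connected, locally closed, smooth hypersurface in $F'+U_{s+1}$. By the Thom isomorphism, our morphism is an integer $n$ times the Gysin morphism. The Gysin morphism induces stabilisation on homology. It remains to find $n$.

Choose a small disc $\Delta$ about $y$ with coordinate $\zeta$ such that $\omega=\zeta^{o_y}d\zeta$. Fix $E\in U_s(\Sigma_1)$, and restrict to the transverse slice $\{E+F'+z:z\in\Delta\}$. On this slice, the summand $\mathcal S_F$ comes from
$$Q=\{(z,p):z\in\Delta,\ p\in W_{F'+z},\ \operatorname{Re}\langle\omega,p\rangle\ge0\}.$$
Exactly one face of $(E+z,F',p)$ lies in $Q$, namely the one obtained by moving $z$ into $F'$. So, up to sign, $n$ is the degree of the following composite of restriction maps:
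$$H_c^{2f}(W_F)\xleftarrow{\ \cong\ }H_c^{2f}(Q)\longrightarrow H_c^{2f}(\Delta\times W_{F'}).$$

Write $p=p'+a\,\zeta^{-j}(\zeta-z)^{-1}$, with $p'\in W_{F'}$ and $a\in\mathbb C$. Then
$$\langle\omega,p\rangle=az^{o_y-j}.$$
The locally finite chain $\{az^{o_y-j}\in\mathbb R_{\ge0}\}$ lies in $Q$. Up to sign, its boundary is the divisor of $az^{o_y-j}$. Hence
$$[a=0]+(o_y-j)[z=0]=0$$
in the Borel–Moore homology of $Q$. Since $\{a=0\}=\Delta\times W_{F'}$ and $\{z=0\}=W_F$, we get $n=\pm(o_y-j)$. This proves the claim.

For (3), the only term of total degree $3d$ is $E_1^{d,2d}=\mathbb Z/2$. The only possible incoming differential is $d_1$, from the terms with $F=y$ and $i=0$. It is multiplication by the even numbers $\pm o_y$, so it vanishes.

For (2), fix $y$ with $o_y$ odd. Filter each row of (6.1) by the degree of the part of $F$ away from $y$. In the associated graded complex, only the multiplicity $e$ of $y$ in $F$ changes.

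Consider a term with $i\le(s-2)/3$. By Lemma 2.1 it is killed by $2$.

- If $e$ is odd, the outgoing map is the odd number $\pm(o_y-e+1)$ times stabilisation. It is injective by (Q3).
- If $e$ is even, then $e<o_y$. The incoming map is the odd number $\pm(o_y-e)$ times stabilisation. It is surjective by (Q3).

Thus $E_2^{s,2d-i}=0$ for $i\le(s-2)/3$. Every remaining term has total degree at most $s+2d-(s-1)/3\le(8d+1)/3$. ∎

### Proof for $L=\mathcal A$

Stratify $Y_\omega$ by the part $G$ of the polar divisor supported on $Z$. Fix $G$, and put $s=d-\deg G$ and $S=\Sigma\setminus Z$. Write $p_G$ for the principal part along $G$, and $E\in\operatorname{Sym}^sS$ for the rest of the polar divisor.

We discard three pieces with $H_c^*=0$.

First, suppose $E$ has a multiple point. The coefficient of $\zeta^{-1}$ there is a free coordinate which enters $\langle\omega,p\rangle$ nontrivially. It ranges over a half-plane. So we may assume that $E$ is reduced, and use the coordinates $w_x=\operatorname{Res}_x(p\omega)\in\mathbb C^*$ for $x\in E$.

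Second, for each $a\in\mathbb R$, the set $\{w\notin\mathbb R_{\ge0}:\operatorname{Re}w\ge a\}$ is a closed half-plane minus a closed ray. It has $H_c^*=0$ with constant coefficients. Local systems on $\mathbb C^*$ are constant on $\mathbb C\setminus\mathbb R_{\ge0}$. Working one coordinate at a time over each $(p_G,E)$, we may therefore assume that all $w_x$ are positive reals.

Third, if $\operatorname{Re}\langle\omega,p_G\rangle<0$, the remaining fibre is $\{w\in\mathbb R_{>0}^s:\sum w_x\ge a\}$ with $a>0$. It is empty or homeomorphic to a closed half-space.

What remains is the product of $\{p_G:\operatorname{Re}\langle\omega,p_G\rangle\ge0\}$ with an $\mathbb R^s$-bundle over $U_s(S)$ whose orientation character is $\mathrm{sgn}$. The first factor has real dimension at most $2(d-s)$. Over each $p_G$, the group $H_c^k$ of the second factor is
$$H_{3s-k}(U_s(S);\mathcal B),$$
where $\mathcal B$ is $\mathrm{sgn}\otimes\mathcal A$ pulled back along the section $w_x=1$. Now (F1) gives (1). It also gives (2) once we prove
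$$H_i(U_s(S);\mathcal B)=0\qquad\text{for }i\le(s-2)/3. \tag{6.2}$$

We compute two monodromies by Lemma 6.1.

- For a half-twist, take a coordinate with $\omega=d\zeta$. The resultant of $(\zeta-z)^{-1}+(\zeta+z)^{-1}$ is $-4z^2$, and $z$ makes a half-turn. So a half-twist acts on $\mathcal B$ by $-t$.
- Let $o_y$ be odd, and let $e$ be the multiplicity of $y$ in $G$. Take a coordinate with $\omega=\zeta^{o_y}d\zeta$. The resultant of $A(\zeta)\zeta^{-e}+z^{-o_y}(\zeta-z)^{-1}$ is a nonzero constant times $z^{2e-o_y}$. So a point circling $y$ acts by an odd power of $t$.

Cut $S$ along finitely many disjoint properly embedded arcs so that their complement $S_0$ is a disc punctured at $y$. The braid group of $S_0$ is generated by half-twists and a loop around $y$. These act by central elements, so $\mathcal B$ has abelian monodromy on configurations moving in $S_0$.

The ideal generated by $t+1$ and $t^{2e-o_y}-1$ contains the unit $t-1$. By Lemma 2.1,
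$$H_l(U_n(S_0);\mathcal B)=0\qquad\text{for }l\le(n-2)/3.$$

Finally, stratify $U_s(S)$ by the number of points on each arc, as in the Fox–Neuwirth decomposition. The strata have the form $U_{s-k}(S_0)\times\mathbb R^k$. By Poincaré duality, such a stratum contributes $H_{i-k}(U_{s-k}(S_0);\mathcal B)$ to $H_i(U_s(S);\mathcal B)$. If $i\le(s-2)/3$, then $i-k\le(s-k-2)/3$, so every contribution vanishes. This proves (6.2). ∎

### Assembling the differentials

**Proposition 6.3.** *Let $d\ge6(g-\tau)+2$, and let $L$ be a $\Gamma$-module or $\mathcal A$. Then $H_i(P_d,M_d;L)=0$ for $i\le d-2\tau$. Moreover,*
$$H_{d-2\tau+1}(P_d,M_d;\mathbb Z)\cong(\mathbb Z/2)^\nu.$$

*Proof.* The hypothesis implies $d\ge3g-1$, so (3.4) applies. The nonzero differentials with only even zeros form the closed subset
$$\Theta=\bigsqcup_\vartheta\,(H^0(\vartheta)\setminus0)/\{\pm1\}\ \subset\ V\setminus0.$$
Each nonempty piece is a connected complex manifold of dimension $h^0(\vartheta)$.

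Apply (F1) and Proposition 6.2 to $Y\to V\setminus0$. The complement of $\Theta$ contributes only in degrees at most
$$2g+(8d+1)/3<3d+2\tau.$$
The set $\Theta$ contributes only in degrees at most $3d+2\tau$.

For integral coefficients, the edge maps of Proposition 6.2(3) are the stalks of one map of sheaves, induced by $\mathcal K^d[-d]\to\mathcal K^\bullet$. They identify the compactly supported direct image of degree $3d$ on $\Theta$ with the constant sheaf $\mathbb Z/2$. Hence
$$H_c^{3d+2\tau}(Y;\mathbb Z)=H_c^{2\tau}(\Theta;\mathbb Z/2)=(\mathbb Z/2)^\nu.$$
Now apply (3.4). ∎

## 7. Principal parts and continuous maps

Let $r\ge1$ be arbitrary again, and let $\mathcal D\subset P_d\times C$ be the universal polar divisor. Call a continuous function $u:(P_d\times C)\setminus\mathcal D\to\mathbb C^r$ *admissible* if $u(p,x_0)=0$ and, locally along $\mathcal D$, it has the form $A/B+\varphi$ with $\varphi$ continuous.

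Admissible functions exist by a partition of unity, and they form a convex set. The same holds over any subspace of $P_d$. The formula $[1:u]=[B:A+B\varphi]$ therefore defines a map
$$P_d\to\mathcal M_d,$$
unique up to homotopy. On $M_d$ the meromorphic function itself is admissible, so the restriction to $M_d$ is homotopic to the inclusion. The pullback of $\mathcal O(1)$ is $\mathcal O(\mathcal D)$, so the maps to $K(\Gamma,1)$ are compatible. We treat $P_d\to\mathcal M_d$ as an inclusion by using its mapping cylinder.

**Proposition 7.1.**

1. *For $d\ge1$ and every $\Gamma$-module $L$, we have $H_i(\mathcal M_d,P_d;L)=0$ for $i\le m+1$. When $r=1$, this range is $i\le d$.*
2. *For $d\ge2g$, we have $H_i(\mathcal M_d,P_d;\mathbb Q)=0$ for $i\le\mu$. The group in degree $\mu+1$ has dimension at most $\binom{d-1}{2g-1}$.*

*Proof.* For an open set $O\subset X_d$, apply (3.2) to its closed complement and use Poincaré duality. This gives a spectral sequence in which
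$$H_k(U_s\times X_{d-s},\,a_s^{-1}O;\ \mathrm{sgn}\otimes L)\quad\text{contributes to}\quad H_{k+(2r-1)s}(P_d,P_d\cap O;L). \tag{7.1}$$

*Step 1: for fixed $i$, the group $H_i(\mathcal M_d,P_d;L)$ vanishes for large $d$.*

For $L=\mathbb Z$ this follows from Segal's theorem and Propositions 4.1 and 5.1.

Next take $O=\emptyset$ and $L=\mathbb Z\Gamma$ in (7.1). In a fixed range of degrees and for large $d$, only terms with $d-s\ge2g$ occur. For these, $X_{d-s}$ is a $K(\Gamma,1)$ by (Q2). The terms are therefore $H_k(U_s;\mathrm{sgn})$ with trivial $\Gamma$-action.

So $\Gamma$ acts nilpotently on $H_i(P_d;\mathbb Z\Gamma)$ in this range. By (Q6), it also acts nilpotently on $H_i(\mathcal M_d,P_d;\mathbb Z\Gamma)$. A nonzero nilpotent module has nonzero coinvariants. Thus (F2) and the integral case give the vanishing for $\mathbb Z\Gamma$, and hence for all $L$.

*Step 2: stabilisation.*

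Let $\Delta_0$ be a closed disc about $x_0$. Use primes for the spaces built from $\Sigma'=C\setminus\Delta_0$. By (7.1), the inclusion $P_d'\subset P_d$ is an $L$-homology equivalence.

Let $B\subset P_1$ be a small open ball of principal parts with pole inside $\Delta_0\setminus\{x_0\}$. Addition of principal parts gives an open embedding $X_d'\times B\subset X_{d+1}$.

On $P_d'$ we can choose an admissible function that vanishes on $\Delta_0$. For a fixed element of $B$ we can choose one supported inside $\Delta_0\setminus\{x_0\}$. Their sum is admissible. So $P_d'\times B\to P_{d+1}$ is compatible with the homotopy equivalence $\mathcal M_d\simeq\mathcal M_{d+1}$ that inserts a sphere of degree one. We obtain exact sequences
$$G_i(d)\to H_i(\mathcal M_d,P_d;L)\to H_i(\mathcal M_{d+1},P_{d+1};L), \tag{7.2}$$
where $G_i(d)=H_i(P_{d+1},P_d'\times B;L)$.

*Step 3: the groups $G_i(d)$.*

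Apply (7.1) to $X_d'\times B\subset X_{d+1}$, and put $a=d+1-s$. By (Q2), the pair in column $s$ is equivalent to the product of $U_s$ with the pair of the $a$- and $(a-1)$-skeleta of $(S^1)^{2g}$. Thus $0\le a\le2g$, and the terms are $\binom{2g}a$ copies of $H_l(U_s;\mathrm{sgn}\otimes L)$ in total degree
$$i=(2r-1)(d+1-a)+a+l\ \ge\ m+2.$$
Part (1) follows by iterating (7.2) and using Step 1.

Over $\mathbb Q$, formula (2.1) forces $l\ge s-1$. Hence
$$i\ge2r(d+1-a)+a-1\ge\mu+1.$$
Equality with $\mu+1$ occurs only for $a=2g$ and $l=s-1$. That term is $\operatorname{Sym}^{d-2g}\mathbb Q^{2g}$, of dimension $\binom{d-1}{2g-1}$. The groups $G_i(e)$ with $e>d$ begin in higher degrees. This proves (2). ∎

## 8. Proofs of the theorems

We use the exact sequence
$$H_{i+1}(\mathcal M_d,P_d)\to H_i(P_d,M_d)\to H_i(\mathcal M_d,M_d)\to H_i(\mathcal M_d,P_d). \tag{8.1}$$

**Proof of Theorem C.** Propositions 4.1(2) and 7.1(2) give the vanishing below $\mu$. In degree $\mu$, the dimension is at least
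$$\binom d{2g-1}-\binom{d-1}{2g-1}=\binom{d-1}{2g-2}>0.\qquad∎$$

**Proof of Theorem A.** By Proposition 7.1(1) and (8.1), we have $H_i(\mathcal M_d,M_d;L)\cong H_i(P_d,M_d;L)$ for $i\le m$ and every $\Gamma$-module $L$. Proposition 4.1(1) gives the assertions about homology.

Since $d\ge2g$, the kernels of $W_D\to V^*$ form a vector bundle of rank $r(d-g)$ over $\operatorname{Sym}^d\Sigma$. The complement of $M_d$ in this bundle has dimension at most $d+r(d-1-g)$, so it has codimension at least $r\ge2$. Hence $\pi_1M_d\cong\Gamma\cong\pi_1\mathcal M_d$.

Take $L=\mathbb Z\Gamma$ and apply the relative Hurewicz theorem to the universal covers. ∎

**Proof of Theorem B.** Let $k=d-g-1$ in case (1), and $k=d-2\tau$ in case (2). In both cases $k\le d-2$. Propositions 5.1, 6.3 and 7.1, together with (8.1), give the stated group in case (2). They also give
$$H_i(\mathcal M_d,M_d;\mathbb Z\Gamma)=0\qquad(i\le k). \tag{8.2}$$
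It remains to prove $k$-connectivity.

The $\Gamma$-cover of $\mathcal M_d$ has cyclic fundamental group, so (8.2) suffices when $k\le1$. Assume $k\ge2$. Then $d\ge g+3$. This is immediate in case (1) or when $g=1$, and otherwise it follows from $d\ge3g-1$.

*Fundamental groups.* The variety $M_d$ is smooth, and it is connected by (8.2). Consider $M_d\to\operatorname{Sym}^d\Sigma$. By (3.1) and (5.1), this map is smooth with nonempty fibres outside a set of dimension at most $g\le d-3$. A general divisor has $\kappa=d-g+1\ge4$, so by (5.2) its fibre has fundamental group $\mathbb Z^d$.

By (Q5), the kernel of $\pi_1M_d\to\Gamma$ is abelian. The corresponding kernels for $P_d$ and $\mathcal M_d$ are cyclic. Each kernel therefore equals $H_1(-;\mathbb Z\Gamma)$. By Propositions 5.1 and 7.1,
$$\pi_1M_d\cong\pi_1P_d\cong\pi_1\mathcal M_d=\pi.$$

*Inverting $t-1$.* We first show that $H_i(P_d;\mathcal A)=0$ for $i<d$. If $D$ has a point of multiplicity one, then $P_D$ has a factor $\mathbb C^*$ with monodromy $t$. Hence $H_c^*(P_D;\mathcal A)=0$. The remaining divisors form a set of real dimension at most $d$. By (F1), $H_c^j(P_d;\mathcal A)=0$ for $j>3d$, and Poincaré duality gives the assertion.

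Propositions 5.1 and 6.3 give $H_i(P_d,M_d;\mathcal A)=0$ for $i\le k$. Consequently
$$H_i(M_d;\mathbb Z\pi)[(t-1)^{-1}]=H_i(M_d;\mathcal A)=0\qquad(i<k).$$

The group $\pi$ is finitely generated and nilpotent, so $\mathbb Z\pi$ is Noetherian. The variety $M_d$ has the homotopy type of a finite complex. Thus $H_i(M_d;\mathbb Z\pi)$ is finitely generated, and the central element $t-1$ acts nilpotently on it for $i<k$.

By (Q6), $t-1$ also acts nilpotently on each $H_i(\mathcal M_d;\mathbb Z\pi)$. It therefore acts nilpotently on $H_i(\mathcal M_d,M_d;\mathbb Z\pi)$ for $i\le k$.

*Conclusion.* Suppose one of these relative groups is nonzero, and let $J$ be the first, in degree $i\le k$. By (F2) and (8.2),
$$J/(t-1)J=H_i(\mathcal M_d,M_d;\mathbb Z\Gamma)=0.$$
Nilpotence forces $J=0$, a contradiction. The relative Hurewicz theorem for the universal covers now shows that $M_d\to\mathcal M_d$ is $k$-connected. ∎
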